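\documentclass{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Single moments and first eigenvalues]
{Sharp estimates of the first Dirichlet eigenvalue\\ from a single exit time moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58C40, 35P15; Secondary 53C20}
\keywords{$L^1$-moment spectrum, torsional rigidity, Kohler-Jobin inequality, model spaces, Green operator}

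\begin{abstract}
We prove that in dimensions two and three the ball minimizes every exit time moment among Euclidean domains with a given first Dirichlet eigenvalue. Each moment therefore gives a lower bound for the eigenvalue with the best possible constant, and these bounds converge to the eigenvalue. For the first moment this is the Kohler-Jobin inequality. In arbitrary dimension, and for curved model spaces, we obtain the comparison for the second moment and for all moments beyond an order which depends only on the model ball. The only geometric hypothesis is an isoperimetric inequality, so there are applications to minimal submanifolds and to Cartan--Hadamard manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $N^n$, $n\geq2$, be a Riemannian manifold. A \emph{domain} $D\subset N$ will be a connected precompact open set with smooth non-empty boundary. We write $\lambda_1(D)$ for the least eigenvalue of the problem
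\[
\Delta u+\lambda u=0\ \text{ in } D,\qquad u|_{\partial D}=0 .
\]
The moments of the time at which Brownian motion leaves $D$ solve the hierarchy
\[
u_0=1,\qquad \Delta u_k+k\,u_{k-1}=0\ \text{ in } D,\qquad u_k|_{\partial D}=0\quad(k\geq1).
\]
Their integrals $\A_k(D)=\int_Du_k\,dV$ form the \emph{exit time moment spectrum} of $D$, and $\A_1(D)$ is the torsional rigidity.

McDonald and Meyers \cite{McM} showed that this sequence determines $\lambda_1(D)$. For a centered geodesic ball $B^w_R$ in a rotationally symmetric model space, Hurtado, Markvorsen and Palmer \cite{HMP} proved that
\begin{equation}\label{eqHMP}
\frac{k\,u_{k-1}(0)}{u_k(0)}\leq\lambda_1(B^w_R)\leq\frac{k\,\A_{k-1}(B^w_R)}{\A_k(B^w_R)},
\end{equation}
and their main theorem states that both sides converge to the eigenvalue. The upper bound and its convergence have since been extended to general domains by Bessa, Gimeno and Jorge \cite{BGJ} and by Dryden, Langford and McDonald \cite{DLM}. See also \cite{HW} for symmetric Markov processes.

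The lower bound in \eqref{eqHMP} uses pointwise data and the symmetry of the ball. We ask for the best lower bound that the number $\A_k(D)$ gives on a general domain.

For $k=1$ and $D\subset\R^n$ the answer was conjectured by P\'olya and Szeg\H{o} and proved by Kohler-Jobin \cite{KJ1}: the ball minimizes $\lambda_1^{1+n/2}\A_1$. There are now versions of her theorem for the $p$-Laplacian \cite{Bra}, for space forms \cite{AKN}, and with a stability term \cite{Ama}. Chiacchio, Ferone, Mercaldo and Wang \cite{CFMW} treat a one-parameter family of torsional rigidities. For the Laplacian, their result implies that the ball minimizes the generating function
\begin{equation}\label{eqGen}
\sum_{k\geq1}\frac{\A_k(D)}{k!}\,t^{k-1},\qquad 0\leq t<\lambda_1(D),
\end{equation}
among domains with the same first eigenvalue.

For an individual moment of order $k\geq2$, the best estimate we know is obtained by combining \cite[Theorem 1.3]{DLM} with the reverse H\"older inequality of Payne--Rayner, Kohler-Jobin and Chiti \cite{PR,KJ2,Chi}. It reads
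\begin{equation}\label{eqOld}
\lambda_1(D)^{k+n/2}\A_k(D)\geq 2n\,\omega_n\,k!\,j_1^{\,n-2},
\end{equation}
where $\omega_n$ is the volume of the unit ball $B_1\subset\R^n$ and $j_1<j_2<\cdots$ are the positive zeros of the Bessel function $J_{n/2-1}$. For a ball, the left side of \eqref{eqOld} exceeds the right side by the factor $\sum_{i\geq1}(j_1/j_i)^{2k+2}$. The symmetrization results for higher moments in \cite{CLM,GP} go in the other direction: they bound $\A_k(D)$ from above in terms of the volume.

\subsection{A first look at the main results}

Our first theorem determines the optimal constant in \eqref{eqOld}, for every $k$ in dimensions two and three.

\begin{theoremA}\label{thmA}
Let $D\subset N^n$ be a domain. Suppose that, for some $\alpha>0$,
\begin{equation}\label{eqEucl}
\Vol(\partial\Omega)^n\geq\alpha\,n^n\omega_n\Vol(\Omega)^{n-1}
\end{equation}
for all smooth open sets $\Omega\Subset D$. If $n=2$ or $n=3$, then for every $k\geq1$
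\begin{equation}\label{eqMain}
\lambda_1(B_1)\left(\frac{\alpha\,\A_k(B_1)}{\A_k(D)}\right)^{\frac{2}{2k+n}}
\leq\lambda_1(D)\leq\frac{k\,\A_{k-1}(D)}{\A_k(D)} .
\end{equation}
If $n\geq4$, the same holds for $k=1,2$ and for all $k\geq k_0(n)$, where $k_0(n)$ depends only on $n$. Both sides of \eqref{eqMain} tend to $\lambda_1(D)$ as $k\to\infty$.

For $D\subset\R^n$, $\alpha=1$ and any of these values of $k$, the lower bound is an equality if and only if $D$ is a ball.
\end{theoremA}

The new assertion is the lower bound for $k\geq2$, with its equality case. For $n=2,3$ it shows that the comparison of the series \eqref{eqGen} holds coefficient by coefficient. The case $k=1$ is the Kohler-Jobin inequality, and the limit $k\to\infty$ is the reverse H\"older inequality.

Theorem \ref{thmA} is the flat case of a comparison with model spaces $M^n_w$. The hypothesis below, made precise in Definition \ref{defControl}, says that $D$ satisfies the isoperimetric inequality of the model with volumes multiplied by $\alpha$. Hyperbolic spaces and hemispheres are admissible models.

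\begin{theoremA}\label{thmB}
Let $D\subset N^n$ be a domain controlled by $(M^n_w,\alpha)$, and let $B^w_R$ be the model ball with $\lambda_1(B^w_R)=\lambda_1(D)$. Then
\begin{equation}\label{eqComp}
\A_k(D)\geq\alpha\,\A_k(B^w_R)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $k=1$ or $k=2$;
\item[(b)] $k\geq k_0$, where $k_0$ depends only on the ball $B^w_R$ up to homothety;
\item[(c)] $w(r)=r$, $n\in\{2,3\}$, and $k\geq1$ is arbitrary.
\end{enumerate}
In these cases equality implies $\Vol(D)=\alpha\Vol(B^w_R)$.
\end{theoremA}

Part (b) does not follow from the asymptotics of $\A_k(D)$. The gain in the leading term tends to zero as $D$ approaches the ball, whereas $k_0$ is independent of $D$. Proposition \ref{propCrit} gives a computable value of $k_0$.

We expect Theorem \ref{thmA} to hold for all $n$ and $k$, but we do not prove this. For each $n\geq4$ the finitely many orders $3\leq k<k_0(n)$ are left open.

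\subsection{Outline of the paper}
Section \ref{secPre} fixes the comparison setting. In Section \ref{secModel} we write the hierarchy of a model ball in terms of its first eigenfunction and find a sequence of concave profiles. In Section \ref{secComp} we compose these profiles with the first eigenfunction of $D$ and prove the two theorems. Transplantation along the level sets of an eigenfunction is also the basis of \cite{KJ1}. For higher moments it produces error terms of indefinite sign, and the main work is to absorb them.

\section{Preliminaries and comparison setting}\label{secPre}

\subsection{Model spaces and isoperimetric control}
The model space $M^n_w$ carries the smooth metric $dr^2+w(r)^2g_{S^{n-1}}$, where $w(0)=0$ and $w'(0)=1$. Its centered balls and spheres are denoted by $B^w_r$ and $S^w_r$, and $\eta_w=w'/w$ is the mean curvature of $S^w_r$.

\begin{definition}\label{defControl}
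Let $\alpha>0$. A domain $D\subset N^n$ is \emph{controlled by} $(M^n_w,\alpha)$ if $\Vol(D)=\alpha\Vol(B^w_{R_0})$ for some $R_0$, and:
\begin{enumerate}
\item $\eta_w$ is non-negative and non-increasing on $(0,R_0]$;
\item $\Vol(\partial\Omega)\geq I(\Vol(\Omega))$ for all smooth open $\Omega\Subset D$, where $I$ is defined by
\[
I\big(\alpha\Vol(B^w_r)\big)=\alpha\Vol(S^w_r),\qquad 0\leq r\leq R_0 .
\]
\end{enumerate}
\end{definition}

By (1), the function $I$ is non-decreasing. For $w(r)=r$ the definition reduces to \eqref{eqEucl}. Condition (2) gives the Faber--Krahn inequality $\lambda_1(D)\geq\lambda_1(B^w_{R_0})$ by symmetrization, see \cite[Chapter IV]{Cha}. So there is a unique $R\leq R_0$ for which $B=B^w_R$ has the same first eigenvalue as $D$.

\subsection{Normalizations and the Green operator}
We multiply both metrics by one constant so that
\[
\lambda_1(D)=\lambda_1(B)=1 .
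\]
Integrals and rearrangements on $B$ will always refer to the measure $\alpha\,dV$. Its total mass is $L=\alpha\Vol(B)\leq\Vol(D)$.

Let $G$ and $G_B$ be the inverses of the Dirichlet operator $-\Delta$ on $D$ and on $B$. Put
\[
v_j=G_B^j1,\qquad T_k=\int_DG^k1=\frac{\A_k(D)}{k!},\qquad
\bar T_k=\int_Bv_k=\frac{\alpha\A_k(B)}{k!}.
\]
Then \eqref{eqComp} reads $T_k\geq\bar T_k$. The operator $G$ is self-adjoint and preserves positivity. Since $\lambda_1(D)=1$, the $L^2(D)$-norm satisfies
\begin{equation}\label{eqContr}
\|\nabla G\chi\|\leq\|\chi\|\leq\|\nabla\chi\|\qquad\text{for }\chi\in H^1_0(D).
\end{equation}

\subsection{Rearrangements}
We write $f^*$ for the decreasing rearrangement of $f$, as a function of the volume $s$. Let $f\in C^\infty(\overline D)$ be positive in $D$, let $u=Gf$, and let $\mu(y)=\Vol\{u>y\}$. The divergence theorem, the co-area formula and the Cauchy--Schwarz inequality give, for almost every $y\in(0,\max u)$,
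\begin{equation}\label{eqLevel}
I(\mu(y))^2\leq\big(\Vol\{u=y\}\big)^2\leq-\mu'(y)\int_{\{u>y\}}f .
\end{equation}
Integration yields Talenti's inequality \cite{Ta}: $u^*$ is locally Lipschitz on $(0,\Vol(D)]$, and
\begin{equation}\label{eqTal}
-(u^*)'(s)\leq\frac1{I(s)^2}\int_0^sf^*\qquad\text{almost everywhere.}
\end{equation}
On $B$, with $f$ radial and non-increasing, \eqref{eqTal} is an equality.

\section{The first eigenfunction and the moment hierarchy\\ of geodesic balls in model spaces}\label{secModel}

\subsection{The first eigenfunction}
Let $\psi(r)$ be the first eigenfunction of $B$, with $\psi(0)=1$. We have $\psi'<0$ on $(0,R]$ and $\psi''(0)=-1/n$. We need its well-known log-concavity.

\begin{lemma}\label{lemLog}
The function $\kappa=-\psi'/\psi$ is increasing on $[0,R)$.
\end{lemma}

\begin{proof}
We have $\kappa'=1+\kappa^2-(n-1)\eta_w\kappa$. Since $\eta_w'\leq0$, it follows that $\kappa''\geq(2\kappa-(n-1)\eta_w)\kappa'$ on $(0,R)$. As $\kappa'(0)=1/n$, the derivative $\kappa'$ stays positive.
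\end{proof}

We now use $y=\psi(r)\in[0,1]$ as the variable, and set
\[
\sigma(y)=-\psi'(r),\qquad \bar\mu(y)=\int_{\{\psi>y\}}1,\qquad \Psi(y)=\int_{\{\psi>y\}}\psi .
\]
The divergence theorem and the co-area formula give
\begin{equation}\label{eqPsi}
\Psi=\sigma\,I(\bar\mu),\qquad \Psi'=-\frac{y\Psi}{\sigma^2},\qquad -(\Psi^2)'=2y\,I(\bar\mu)^2 .
\end{equation}

\subsection{The profiles of the hierarchy}
Define $F_j$ by $v_j=F_j(\psi)$, and let $a_j=-F_j''$. The functions $F_j$ and $\sigma^2$ are smooth on $[0,1]$, because $v_j$, $(\psi')^2$ and $\psi$ are smooth functions of $r^2$ and $d\psi/d(r^2)<0$. We have $F_0=1$. For $j\geq1$ we have $F_j(0)=0$, and the equation $-\Delta v_j=v_{j-1}$ becomes
\begin{equation}\label{eqF}
\sigma^2a_j+yF_j'=F_{j-1}.
\end{equation}

Our constants are built from the endpoint values
\[
b_j=F_j(1)=v_j(0),\qquad c_j=F_j'(0)=\frac{v_j'(R)}{\psi'(R)} .
\]
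With the convention $b_{-1}=0$, equation \eqref{eqF} gives $F_j'(1)=b_{j-1}$ for all $j\geq0$. For $j\geq1$ put
\begin{equation}\label{eqConst}
\theta_j=b_{j-1}-b_{j-2},\qquad
\gamma_j=c_j-b_{j-1}=\int_0^1a_j,\qquad
\delta_j=c_j-b_j=\int_0^1(1-y)a_j .
\end{equation}
Note that $\theta_1=1$.

\begin{proposition}\label{propModel}
The following hold for $j\geq1$.
\begin{enumerate}
\item $a_j>0$ on $(0,1]$ and $\theta_j>0$. In particular $F_j(y)/y$ is strictly decreasing, and $b_jy\leq F_j(y)\leq c_jy$.
\item The quotient $a_{j+1}/a_j$ is non-decreasing, and its value at $y=1$ is $q_j:=\theta_{j+1}/\theta_j$. Hence $a_{j+1}\leq q_ja_j$ and $a_j\leq\theta_ja_1$.
\item The sequence $q_j$ is non-increasing and eventually less than $1$. The sequence $b_j$ is increasing, $c_j$ is non-increasing, and they have a common positive limit.
\end{enumerate}
\end{proposition}

\begin{proof}
Differentiating \eqref{eqF} gives
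\begin{equation}\label{eqdF}
(\sigma^2a_j)'-ya_j=F_{j-1}'-F_j' .
\end{equation}
Since $\sigma(1)=0$ and $(\sigma^2)'(1)=2\psi''(0)=-2/n$, we get $a_j(1)=n\theta_j/(n+2)$.

Let $A_j=\Psi\sigma^2a_j$, so that $A_0=0$. By \eqref{eqPsi} and \eqref{eqdF}, $A_j'=\Psi(F_{j-1}'-F_j')$. Therefore
\[
\M A_j=A_{j-1}\ \text{ on }(0,1),\qquad\text{where}\quad \M Y=Y-\Psi\sigma^2\,(Y'/\Psi)' .
\]
The boundary values are $A_j(1)=0$, $A_1(0)>0$, and $A_j(0)=0$ for $j\geq2$. We have $\M Y>0$ at a positive interior maximum of $Y$, and $\M Y<0$ at a negative interior minimum. By induction and the strong maximum principle, $A_j>0$ on $(0,1)$ for all $j\geq1$.

Fix $t\geq0$ and put $Y_j=A_{j+1}-tA_j$. We claim that $Y_j$ cannot be positive at one point and negative at a later point. This is clear for $j=0$. Let $j\geq1$, so that $Y_j(0)\leq0=Y_j(1)$. If the claim failed, $Y_j$ would have a positive interior local maximum followed by a negative interior local minimum. Then $Y_{j-1}=\M Y_j$ would also violate the claim. So the claim follows by induction.

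As $t$ is arbitrary, $a_{j+1}/a_j$ is non-decreasing on $(0,1)$. Starting from $a_1(1)>0$, we obtain $a_j(1)>0$ for every $j$. This proves (1) and (2).

The function $q_jA_{j+1}-A_{j+2}$ vanishes at both endpoints, and its image under $\M$ is non-negative by (2). Hence $a_{j+2}\leq q_ja_{j+1}$, and letting $y\to1$ gives $q_{j+1}\leq q_j$. Applying $G_B$ to $v_j\leq c_j\psi$ gives $v_{j+1}\leq c_j\psi$, so $c_{j+1}\leq c_j$. The increasing sequence $b_j$ is thus bounded by $c_1$. So $\sum\theta_j<\infty$, and some $q_j$ is less than $1$. Finally $\delta_{j+1}\leq q_j\delta_j$ by (2) and \eqref{eqConst}, so $c_j-b_j\to0$.
\end{proof}

For $j\geq2$ and $p\geq2$ we define
\[
\nu_j=\sqrt{\gamma_j}+\sqrt{\delta_{j-1}},\qquad
\varepsilon_p=\sum_{i>p}\nu_i\sqrt{\theta_i},\qquad
\Gamma=\sum_{l\geq2}\gamma_l,\qquad g_p=2b_p-c_{p+1}.
\]
When $j$ is raised by one, each of $\theta_j,\gamma_j,\delta_j$ is multiplied by at most $q_j$. So both series converge, and
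\begin{equation}\label{eqTail}
\varepsilon_p\leq\frac{\nu_{p+1}\sqrt{\theta_{p+1}}}{1-q_p}\quad\text{if }q_p<1,
\qquad \Gamma\leq\frac{\gamma_2}{1-q_2}\quad\text{if }q_2<1 .
\end{equation}
As $p\to\infty$, $\varepsilon_p$ decreases to $0$ and $g_p$ increases to a positive limit.

\section{Moment and eigenvalue comparison theorems}\label{secComp}

We first compare the eigenfunctions of $D$ and $B$. We then treat the orders $k\leq2$ by rearrangement, and the higher orders by transplantation.

\subsection{The level sets of the first eigenfunction}
Let $\phi>0$ be the first eigenfunction of $D$, normalized by
\[
\int_D\phi=\int_B\psi .
\]
Put $\mu(y)=\Vol\{\phi>y\}$ and $\Phi(y)=\int_{\{\phi>y\}}\phi$. Both functions are continuous, because $\Delta\phi\neq0$ in $D$ forces the level sets to have measure zero.

Part (1) of the next lemma is Chiti's comparison \cite{Chi}. Part (3) says that on every level set the mean value of $|\nabla\phi|$ is at most its value in the model.

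\begin{lemma}\label{lemLevel}
With this normalization:
\begin{enumerate}
\item $\phi\leq1$, and $\int_0^s\phi^*\leq\int_0^{\min(s,L)}\psi^*$ for $0\leq s\leq\Vol(D)$;
\item $\Phi\leq\Psi$ on $[0,1]$;
\item $\Phi(y)\leq\sigma(y)I(\mu(y))$ for $0<y<\max\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U(s)=\int_0^s\phi^*$ and $V(s)=\int_0^s\psi^*$. By \eqref{eqTal}, $U''\geq-U/I^2$ and $V''=-V/I^2$ on $(0,L)$. So $U'V-UV'$ is non-decreasing. It vanishes at $0$, and hence
\begin{equation}\label{eqWr}
UV'\leq U'V\qquad\text{on }(0,L).
\end{equation}
Thus $U/V$ is non-decreasing. Its limit at $0$ is $\max\phi$, and $U\leq V(L)$ everywhere by the normalization. This proves (1).

Let $0<y<\max\phi$, and suppose first that $s:=\mu(y)\leq\bar\mu(y)$. Let $r$ be the radius with $\alpha\Vol(B^w_r)=s$. Then $r\leq\psi^{-1}(y)$, so Lemma \ref{lemLog} gives $\kappa(r)\leq\sigma(y)/y$. We have $U'(s)=y$ and $V(s)/V'(s)=I(s)\kappa(r)$. By \eqref{eqWr},
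\begin{equation}\label{eqCase}
\Phi(y)=U(s)\leq y\,I(s)\kappa(r)\leq\sigma(y)I(\mu(y))\leq\Psi(y)
\qquad\text{if }\mu(y)\leq\bar\mu(y).
\end{equation}

Suppose that (2) fails at $y_1$. Since $\Phi(0)=\Psi(0)$, there is $y_0<y_1$ such that $\Phi(y_0)=\Psi(y_0)$ and $\Phi>\Psi$ on $(y_0,y_1]$. By \eqref{eqCase}, $\mu>\bar\mu$ on this interval. Using $\Phi'=y\mu'$, \eqref{eqLevel} and \eqref{eqPsi}, we find almost everywhere on it that
\[
-(\Phi^2)'\geq2y\,I(\mu)^2\geq2y\,I(\bar\mu)^2=-(\Psi^2)' .
\]
As $\Phi^2$ is non-increasing, integration gives $\Phi(y_1)\leq\Psi(y_1)$. This contradiction proves (2).

If $\mu(y)\leq\bar\mu(y)$, then (3) is contained in \eqref{eqCase}. Otherwise $\Phi\leq\Psi=\sigma I(\bar\mu)\leq\sigma I(\mu)$ at $y$.
\end{proof}

Since $\phi\leq1$, we may define on $D$ the functions
\[
f_j=F_j(\phi),\qquad \xi=\sigma(\phi)-|\nabla\phi| .
\]

\begin{corollary}\label{corLevel}
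For every continuous $\beta\geq0$ on $[0,1]$,
\begin{equation}\label{eqSign}
\int_D\beta(\phi)\,\xi\,|\nabla\phi|\geq0 .
\end{equation}
Moreover $\int_Df_k\geq\bar T_k$ for $k\geq1$, and equality implies $\Vol(D)=L$.
\end{corollary}

\begin{proof}
By the co-area formula and the divergence theorem, the integral in \eqref{eqSign} equals
\[
\int_0^{\max\phi}\beta(y)\big(\sigma(y)\Vol\{\phi=y\}-\Phi(y)\big)\,dy .
\]
This is non-negative by Lemma \ref{lemLevel}(3) and the isoperimetric inequality.

Next, Fubini's theorem and $\Phi(0)=\Psi(0)$ give
\[
\int_Df_k-\bar T_k=\int_0^1\Big(\frac{F_k(y)}y\Big)'\big(\Phi(y)-\Psi(y)\big)\,dy .
\]
The first factor is negative on $(0,1)$ and the second is non-positive. Equality forces $\Phi=\Psi$, so that $\phi$ and $\psi$ are equimeasurable.
\end{proof}

\subsection{The first two moments. First strategy}
Here we use the monotonicity of the difference of two rearranged torsion functions, in the spirit of the mass comparison in \cite{CFMW}.

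\begin{proof}[Proof of Theorem \ref{thmB}(a)]
Let $u=G1$. By \eqref{eqTal}, the function $z=u^*-v_1^*$ is non-decreasing on $[0,L]$. Lemma \ref{lemLevel}(1) and the Hardy--Littlewood inequality give
\[
\int_0^Lu^*\psi^*\geq\int_0^{\Vol(D)}u^*\phi^*\geq\int_Du\,\phi=\int_D\phi=\int_B\psi=\int_0^Lv_1^*\psi^* .
\]
So $\int_0^Lz\psi^*\geq0$. Consequently there is $s_0\in[0,L)$ with $z\leq0$ on $(0,s_0)$ and $z\geq0$ on $(s_0,L)$.

Let $k\in\{1,2\}$. The function $h=(v_1^*)^{k-1}/\psi^*$ is positive and non-decreasing on $[0,L)$; for $k=2$ this is Proposition \ref{propModel}(1). Hence
\[
\int_0^Lz\,(v_1^*)^{k-1}\geq h(s_0)\int_0^Lz\psi^*\geq0 .
\]
For these two values of $k$ we have $T_k=\int_Du^k$ and $\bar T_k=\int_Bv_1^k$. By convexity,
\[
T_k\geq\int_0^L(u^*)^k\geq\bar T_k+k\int_0^Lz\,(v_1^*)^{k-1}\geq\bar T_k .
\]
The first inequality is strict unless $\Vol(D)=L$.
\end{proof}

\subsection{Higher moments. Second strategy}
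In integrals over $D$, functions of $y$ such as $a_j$ and $\sigma$ are from now on evaluated at $\phi$. By \eqref{eqF}, the functions $f_j$ solve the hierarchy on $D$ up to a residual:
\begin{equation}\label{eqRes}
-\Delta f_j=f_{j-1}-\rho_j,\qquad
\rho_j=a_j\big(\sigma^2-|\nabla\phi|^2\big)=a_j\big(\xi^2+2\xi|\nabla\phi|\big).
\end{equation}
The residual can change sign. However, by \eqref{eqSign}, its integral against a non-negative function of $\phi$ controls a weighted norm of $\xi$. We shall bound all the errors by the same norms.

For $j\geq1$ let $Z_j(y)=F_j(y)-b_{j-1}y$. This function is strictly concave, with $Z_j(0)=0$ and $Z_j'(1)=0$. So it is increasing, and $0<Z_j(y)\leq\gamma_jy$ on $(0,1]$. Put
\[
E_j=\int_D\phi\,a_j\,\xi^2,\qquad X_j=\Big(\int_DZ_j\,a_j\,\xi^2\Big)^{1/2}.
\]
By Proposition \ref{propModel}(2),
\begin{equation}\label{eqEX}
X_j^2\leq\gamma_jE_j,\qquad E_{j+1}\leq q_jE_j,\qquad E_j\leq\theta_jE_1 .
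\end{equation}

\begin{lemma}\label{lemHardy}
For $j\geq1$ and $\chi\in H^1_0(D)$,
\begin{equation}\label{eqHardy}
\Big|\int_Da_j\,\xi\,|\nabla\phi|\,\chi\Big|\leq X_j\|\nabla\chi\| .
\end{equation}
For $j\geq2$ we have $\|\nabla G\rho_j\|\leq\nu_j\sqrt{E_j}$.
\end{lemma}

\begin{proof}
The positive function $Z=Z_j(\phi)$ satisfies
\[
-\Delta Z=a_j|\nabla\phi|^2+\phi Z_j'(\phi)\geq a_j|\nabla\phi|^2 .
\]
For $\chi\in C_c^\infty(D)$, Picone's identity gives
\[
\int_D|\nabla\chi|^2=\int_DZ^2\,|\nabla(\chi/Z)|^2-\int_D\frac{\Delta Z}Z\,\chi^2
\geq\int_D\frac{a_j}{Z}\,|\nabla\phi|^2\chi^2 .
\]
Now \eqref{eqHardy} follows from the Cauchy--Schwarz inequality and density.

For $j\geq2$, equation \eqref{eqF} gives
\[
\frac{\sigma^2a_j}{y}=\frac{F_{j-1}}{y}-F_j'\leq c_{j-1}-b_{j-1}=\delta_{j-1}.
\]
Hence $|\int_Da_j\xi\sigma\chi|\leq\sqrt{\delta_{j-1}E_j}\,\|\chi\|$. Since $\rho_j=a_j\xi(|\nabla\phi|+\sigma)$, we conclude from \eqref{eqHardy}, \eqref{eqEX} and \eqref{eqContr} that $|\int_D\rho_j\chi|\leq\nu_j\sqrt{E_j}\,\|\nabla\chi\|$. Take $\chi=G\rho_j$.
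\end{proof}

\begin{proposition}\label{propKey}
Let $k\geq3$, $m=\lfloor k/2\rfloor$ and $p=k-m$. Then $T_k\geq\int_Df_k+S_k$, where
\[
S_k=\sum_{l=1}^m\Big[(2b_p-c_{k+1-l})E_l-4X_l\sum_{i=p+1}^{k+1-l}\nu_i\sqrt{E_i}\Big]
+\sum_{l=m+1}^kb_{k+1-l}E_l .
\]
\end{proposition}

\begin{proof}
All integrals are over $D$. By \eqref{eqRes}, $Gf_{j-1}=f_j+G\rho_j$. Iteration gives
\begin{equation}\label{eqIter}
G^m1=f_m+\sum_{l=1}^mG^{m+1-l}\rho_l
\end{equation}
and, for $j>p$,
\[
e_j:=G^{j-p}f_p-f_j=\sum_{i=p+1}^jG^{j+1-i}\rho_i .
\]
We have two estimates for $e_j$:
\begin{equation}\label{eqe}
\|\nabla e_j\|\leq\sum_{i=p+1}^j\nu_i\sqrt{E_i},\qquad
f_j+2e_j\geq(2b_p-c_j)\,\phi .
\end{equation}
The first follows from Lemma \ref{lemHardy} and \eqref{eqContr}. For the second, note that $f_p\geq b_p\phi$ and $G\phi=\phi$ imply $G^{j-p}f_p\geq b_p\phi$, while $f_j\leq c_j\phi$.

If $k$ is even, then $p=m$ and $T_k=\|G^m1\|^2$. If $k$ is odd, then $p=m+1$ and $T_k=\|\nabla G^p1\|^2$. These identities also underlie the variational formulas in \cite{DLM}. We expand $\|G^m1-f_p\|^2\geq0$ in the first case and $\|\nabla(G^p1-f_p)\|^2\geq0$ in the second. In both cases
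\[
T_k\geq2\int f_p\,G^m1-\int f_mf_p+(p-m)\int f_p\rho_p .
\]
By \eqref{eqIter} and the symmetry of $G$, this becomes
\begin{equation}\label{eqStep}
T_k\geq\int f_mf_p+2\sum_{l=1}^m\int(f_{k+1-l}+e_{k+1-l})\rho_l+(p-m)\int f_p\rho_p .
\end{equation}
Green's identity for $f_l$ and $f_{k+1-l}$ reads
\[
\int(f_lf_{k-l}-f_{l-1}f_{k+1-l})=\int(f_l\rho_{k+1-l}-f_{k+1-l}\rho_l).
\]
Summed over $1\leq l\leq m$, the left side is $\int f_mf_p-\int f_k$. Substituting in \eqref{eqStep}, we obtain
\[
T_k\geq\int f_k+\sum_{l=1}^k\int f_{k+1-l}\,\rho_l+2\sum_{l=1}^m\int e_{k+1-l}\,\rho_l .
\]

Now insert $\rho_l=a_l\xi^2+2a_l\xi|\nabla\phi|$. The integrals $\int f_{k+1-l}\,a_l\,\xi|\nabla\phi|$ are non-negative by \eqref{eqSign}, and we discard them. This leaves
\begin{align*}
T_k-\int f_k\geq{}&\sum_{l=1}^m\Big[\int(f_{k+1-l}+2e_{k+1-l})\,a_l\xi^2
+4\int a_l\,\xi|\nabla\phi|\,e_{k+1-l}\Big]\\
&+\sum_{l=m+1}^k\int f_{k+1-l}\,a_l\xi^2 .
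\end{align*}
The assertion follows from \eqref{eqe}, \eqref{eqHardy} and $f_j\geq b_j\phi$.
\end{proof}

By Corollary \ref{corLevel}, inequality \eqref{eqComp} and its equality statement hold whenever $S_k\geq0$. The following sufficient condition involves only the model ball.

\begin{proposition}\label{propCrit}
Let $p\geq2$. Suppose that $g_p>0$ and
\begin{equation}\label{eqCrit}
4\varepsilon_p\sqrt{\gamma_1}+\frac{4\varepsilon_p^2\,\Gamma}{g_p}\leq g_p .
\end{equation}
Then $S_k\geq0$ for all $k\geq2p-1$.
\end{proposition}

\begin{proof}
The hypothesis persists when $p$ increases, so we may assume $p=\lceil k/2\rceil$. For $l\leq m$ we have $2b_p-c_{k+1-l}\geq g_p$. By \eqref{eqEX},
\[
S_k\geq\sum_{l=1}^m\Big(g_pE_l-4\varepsilon_p\sqrt{\gamma_lE_lE_1}\Big).
\]
The term $l=1$ equals $(g_p-4\varepsilon_p\sqrt{\gamma_1})E_1$. Completing the square shows that each other term is at least $-4\varepsilon_p^2\gamma_lE_1/g_p$. The sum is non-negative by \eqref{eqCrit}.
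\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
Since $\varepsilon_p\to0$ and $g_p$ has a positive limit, Proposition \ref{propCrit} applies for some $p$ which depends only on the normalized ball $B$. Take $k_0=2p-1$.
\end{proof}

\subsection{Flat models in dimensions two and three}

\begin{proof}[Proof of Theorem \ref{thmB}(c)]
By part (a), it suffices to show that $S_k\geq0$ for $k\geq3$.

\smallskip
\emph{Dimension two.} Here $\psi=J_0$, $R=2.404825\ldots$ and $J_1(R)=0.519147\ldots$. The $v_j$ are polynomials in $r^2$, and to five decimals
\begin{gather*}
b_1=\frac{R^2}4=1.44580,\qquad b_2=\frac{3R^4}{64}=1.56775,\\
c_1=\frac R{2J_1(R)}=2.31613,\qquad c_2=\frac{R^2c_1}8=1.67433,\qquad c_3=\frac{R^4c_1}{48}=1.61382 .
\end{gather*}
Thus $\gamma_1<1.32$, $\theta_3<0.122$, $q_2<0.274$, $\nu_3<0.542$ and $g_2>1.52$. By \eqref{eqTail}, $\varepsilon_2<0.261$ and $\Gamma<0.32$. For $p=2$ the left side of \eqref{eqCrit} is less than $1.26$. So Proposition \ref{propCrit} covers all $k\geq3$.

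\smallskip
\emph{Dimension three, $k\geq5$.} Here $R=\pi$, $\psi=\sin r/r$, and
\[
v_j(r)=2\sum_{i\geq1}\frac{(-1)^{i+1}}{i^{2j}}\,\frac{\sin ir}{ir}\qquad(j\geq1).
\]
Hence $c_j=2\zeta(2j)$ and $b_j=(1-2^{1-2j})c_j$. To six decimals:
\[
\begin{array}{c|cccc}
j&1&2&3&4\\\hline
c_j&3.289868&2.164646&2.034686&2.008155\\
b_j&1.644934&1.894066&1.971102&1.992466
\end{array}
\]
It follows that
\begin{gather*}
\gamma_1<2.29,\qquad\gamma_2<0.5198,\qquad q_2<0.3863,\qquad q_3<0.3093,\\
\nu_3<0.8952,\qquad\nu_4<0.4447,\qquad\theta_4<0.0771,\qquad g_3>1.93 .
\end{gather*}
By \eqref{eqTail}, $\varepsilon_3<0.18$ and $\Gamma<0.85$. For $p=3$ the left side of \eqref{eqCrit} is less than $1.15$. This covers all $k\geq5$.

\smallskip
\emph{Dimension three, $k=3$.} Using $X_1^2\leq\gamma_1E_1$ and $E_2\geq E_3/q_2$, we get
\begin{align*}
S_3&=(2b_2-c_3)E_1-4\nu_3X_1\sqrt{E_3}+b_2E_2+b_1E_3\\
&\geq1.75E_1-5.42\sqrt{E_1E_3}+6.5E_3\geq0 .
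\end{align*}

\smallskip
\emph{Dimension three, $k=4$.} In this case
\begin{align*}
S_4={}&(2b_2-c_4)E_1-4X_1\big(\nu_3\sqrt{E_3}+\nu_4\sqrt{E_4}\big)\\
&+\big[(2b_2-c_3)E_2-4\nu_3X_2\sqrt{E_3}\big]+b_2E_3+b_1E_4 .
\end{align*}
By \eqref{eqEX}, the square bracket is at least
\[
\big(2b_2-c_3-4\nu_3\sqrt{\gamma_2q_2}\big)E_2\geq0.148E_2\geq0.38E_3 .
\]
The arithmetic-geometric mean inequality gives
\[
4\nu_3X_1\sqrt{E_3}\leq0.58X_1^2+5.53E_3,\qquad
4\nu_4X_1\sqrt{E_4}\leq0.16X_1^2+4.95E_4 .
\]
Together with $E_4\leq q_3E_3$, these estimates yield
\begin{equation}\label{eqS4}
\begin{aligned}
S_4&\geq1.779E_1-0.74X_1^2-4.3E_3\\
&=\int_D\big(1.779-0.74P-4.3Q\big)\,\phi\,a_1\xi^2,
\end{aligned}
\end{equation}
where $P(y)=Z_1(y)/y$ and $Q(y)=a_3(y)/a_1(y)$. In the variable $r$, with $y=\sin r/r$, equation \eqref{eqF} gives
\[
P=\frac{r(\pi^2-r^2)}{6\sin r}-1,\qquad Q=\frac{v_2\psi'-v_3'\psi}{\psi'-v_1'\psi},
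\]
where
\[
v_1'=-\frac r3,\qquad v_2=b_2-\frac{b_1r^2}6+\frac{r^4}{120},\qquad
v_3'=-\frac{b_2r}3+\frac{b_1r^3}{30}-\frac{r^5}{840}.
\]
By Proposition \ref{propModel}, $P$ is increasing in $r$ and equals $\gamma_1$ at $r=\pi$, while $Q$ is non-increasing in $r$ and equals $\theta_3$ at $r=0$. On any interval of $r$ we may therefore bound $P$ by its value at the right endpoint, and $Q$ by its value at the left endpoint. Rounding upwards gives these upper bounds:
\[
\begin{array}{c|ccc}
r&P&Q&0.74P+4.3Q\\\hline
{[0,\pi/2]}&0.938&0.250&1.770\\
{[\pi/2,3\pi/4]}&1.399&0.150&1.681\\
{[3\pi/4,11\pi/12]}&1.924&0.062&1.691\\
{[11\pi/12,\pi]}&2.290&0.015&1.760
\end{array}
\]
So the integrand in \eqref{eqS4} is non-negative, and $S_4\geq0$.
\end{proof}

\subsection{Extrinsic and intrinsic eigenvalue estimates}
We now drop the normalization $\lambda_1(D)=1$.

\begin{proof}[Proof of Theorem \ref{thmA}]
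Apply Theorem \ref{thmB} with $w(r)=r$. All flat model balls are homothetic, so $k_0$ depends only on $n$. Since
\[
R^2=\frac{\lambda_1(B_1)}{\lambda_1(D)},\qquad \A_k(B^w_R)=R^{2k+n}\A_k(B_1),
\]
inequality \eqref{eqComp} is the lower bound in \eqref{eqMain}.

Let $D\subset\R^n$ and $\alpha=1$. Balls give equality. Conversely, in case of equality $D$ has the volume and the first eigenvalue of $B^w_R$. It is then a ball, by the equality case of the Faber--Krahn inequality \cite[Chapter IV]{Cha}.

The remaining assertions are known, and follow from the expansion
\[
\frac{\A_k(D)}{k!}=\sum_{i\geq1}\Big(\int_D\phi_i\Big)^2\lambda_i(D)^{-k}
\]
in orthonormal eigenfunctions $\phi_i$, whose first coefficient is positive.
\end{proof}

\begin{corollary}
The estimates \eqref{eqMain} hold, for the values of $k$ given in Theorem \ref{thmA}, in each of the following settings.
\begin{enumerate}
\item $D$ is a domain, for instance a smooth precompact extrinsic ball, in a minimal submanifold $P^n$ of $\R^{n+1}$ or $\R^{n+2}$, and $\alpha=1$.
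\item $D$ is a domain in a Cartan--Hadamard manifold of dimension $2$ or $3$, and $\alpha=1$.
\item $D$ is a domain in a complete manifold with non-negative Ricci curvature and asymptotic volume ratio $\alpha=\lim_{r\to\infty}\Vol(B^N_r)/(\omega_nr^n)>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Inequality \eqref{eqEucl}, with the stated $\alpha$, is due to Brendle \cite{Br1} in case (1), to Weil \cite{We} and Kleiner \cite{Kl} in case (2), and to Brendle \cite{Br2} in case (3).
\end{proof}

\end{document}
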